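# A short proof of the Miao–Ye theorem on MHD solutions with prescribed energy and cross helicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary construction of weak solutions in $C([0,T];L^2(\mathbb T^3))$ of the viscous and resistive MHD equations with prescribed initial data, energy and cross helicity. It uses one building block, one corrector and one lattice sum. It applies to all divergence-free $L^2$ data and to all continuous profiles that satisfy the obvious necessary inequalities strictly.

## 1. Introduction

Let $\nu_1,\nu_2>0$. On $\mathbb T^3=\mathbb R^3/\mathbb Z^3$ consider

$$
\begin{aligned}
&\partial_t v-\nu_1\Delta v+\operatorname{div}(v\otimes v-b\otimes b)+\nabla p=0,\\
&\partial_t b-\nu_2\Delta b+\operatorname{div}(b\otimes v-v\otimes b)=0,\\
&\operatorname{div}v=\operatorname{div}b=0,\qquad (v,b)|_{t=0}=(v_0,b_0).
\end{aligned}\tag{1}
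$$

Our conventions are $(u\otimes w)_{ij}=u_iw_j$, $(\operatorname{div}F)_i=\sum_j\partial_jF_{ij}$ and $(\nabla u)_{ij}=\partial_ju_i$. We write $\|\cdot\|_p$ for the $L^p(\mathbb T^3)$ norm and set $X_p=C([0,T];L^p)$. For matrices, $\|F\|_1=\sum_{i,j}\|F_{ij}\|_1$.

Initial data are always divergence-free. A *weak solution* is a divergence-free pair $(v,b)\in X_2$ that takes the initial data and satisfies (1) against smooth divergence-free test fields.

### Previous results

Buckmaster and Vicol [3] proved non-uniqueness in $X_2$ for the Navier–Stokes equations. Beekie, Buckmaster and Vicol [1] treated ideal MHD. Li, Zeng and Zhang [9] treated (1) in classes without a uniform energy bound. Miao and Ye then proved the following.

**Theorem (Miao–Ye [10, Theorem 1.4]).** *Let $T,\beta,\delta_2>0$ and $v_0,b_0\in H^\beta$. Let $e,h$ be smooth functions that satisfy, on $[\frac12,T]$,*

$$
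\frac{\delta_2}2\le e-\|v_0\|_2^2-\|b_0\|_2^2\le\frac{3\delta_2}4,\qquad
\frac{\delta_2}{200}\le h-\int v_0\cdot b_0\le\frac{\delta_2}{50}.
$$

*Then (1) has a weak solution in $X_2$ with energy $e(t)$ and cross helicity $h(t)$ for $t\in[1,T]$.*

Their proof uses mollification, gluing of local strong solutions, space-time cutoffs, two geometric lemmas and seven kinds of perturbation.

The most streamlined scheme we know for (1) in $X_2$ is that of Cheskidov, Zeng and Zhang [5], who replace three of the correctors of [10] by one heat corrector. For $L^2$ data they obtain infinitely many solutions with distinct energy and cross helicity profiles. For $H^{1/2}$ data they also obtain decreasing energy. Their scheme still uses mollification and geometric lemmas, and it starts from an auxiliary nonlinear, frequency-truncated MHD system.

### The result

**Theorem 1.** *Let $0<\tau\le T$, and let $v_0,b_0\in L^2$ have means $\bar v,\bar b$. Let $e,h\in C([\tau,T])$ satisfy, for both signs,*

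$$
e(t)\pm2h(t)>|\bar v\pm\bar b|^2\qquad(\tau\le t\le T).\tag{2}
$$

*Then (1) has a weak solution $(v,b)\in C([0,T];L^2)$ with*

$$
\int_{\mathbb T^3}\big(|v|^2+|b|^2\big)\,dx=e(t),\qquad \int_{\mathbb T^3}v\cdot b\,dx=h(t)\qquad(\tau\le t\le T).
$$

This contains the Miao–Ye theorem. If $T\ge1$, take $\tau=1$. Their hypotheses give

$$
e\pm2h\ge\|v_0\pm b_0\|_2^2+\frac{\delta_2}2-\frac{\delta_2}{25}>|\bar v\pm\bar b|^2 .
$$

If $T<1$, their theorem asserts only existence, and we take $\tau=T$ with any profiles satisfying (2). Varying $e$ gives infinitely many solutions for every $L^2$ datum, including solutions that violate the energy inequality.

Condition (2) is optimal up to the case of equality. Indeed, means are conserved, so every weak solution satisfies $e\pm2h=\|v\pm b\|_2^2\ge|\bar v\pm\bar b|^2$.

### What is new

The main contribution is the proof, which occupies Sections 2–4 and uses nothing beyond Fourier series and the heat semigroup. The range (2) is a by-product. There are three simplifications.

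1. **No geometric lemmas.** In Elsässer variables the two stresses form one arbitrary matrix, which we remove entry by entry. The same step, with one amplitude equal to zero, adjusts the energy and the cross helicity.
2. **One explicit block.** The block is a derivative of a flat moving bump, with no carrier wave. Its linear error is read off from a potential, and its oscillation error is handled by one lattice sum. No inverse-divergence, Calderón–Zygmund or decorrelation estimate is needed.
3. **No higher norms in the iteration.** Approximate solutions lie only in $X_2$, and the initial data enter through a linear problem. There is no gluing, no auxiliary nonlinear system and no prescribed sequence of frequencies.

Several ideas are borrowed. Removing one rank-one term at a time is due to Nash [11]. The splitting into a linear system and a pointwise constraint follows De Lellis and Székelyhidi [6]. Concentrated, fast-moving blocks come from [2, 3], and their adaptation to MHD from [1, 10]. Heat correctors, and perturbations with equal velocity and magnetic parts, appear in [10]. The use of a single heat corrector is from [5]. For a qualitative iteration see [4], and for explicit potentials see [7].

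Miao and Ye also remark that their solutions lie in $C([0,T];H^s)$ for some $s>0$. Section 5 recovers this from the same construction. It is not needed for Theorem 1.

## 2. The linear system

We use the Elsässer variables $z^\pm=v\pm b$ of [8]. For any pair of vector fields $z=(z^+,z^-)$, put $z_v=\frac12(z^++z^-)$ and $z_b=\frac12(z^+-z^-)$. The two nonlinearities in (1) are the symmetric and skew parts of one matrix:

$$
z^+\otimes z^-=(v\otimes v-b\otimes b)+(b\otimes v-v\otimes b).
$$

Let $\mathbb P$ be the Leray projection. Let $\mathcal L$ be the set of $(z,F)\in X_2\times X_1$, with $z^\pm$ divergence-free and $F$ matrix-valued, that satisfy

$$
(\partial_t-\nu_1\Delta)z_v=-\mathbb P\operatorname{div}F^{\rm sym},\qquad
(\partial_t-\nu_2\Delta)z_b=-\mathbb P\operatorname{div}F^{\rm skew}\tag{3}
$$

in distributions. This is a closed linear subspace of $X_2\times X_1$.

The *defect* of $(z,F)$ is
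$$S=F-z^+\otimes z^-.$$
A *subsolution* is an element of $\mathcal L$ with $z^\pm(0)=v_0\pm b_0$ and $S(0)=0$. A subsolution with $S\equiv0$ gives a weak solution $(z_v,z_b)$ of (1).

We produce elements of $\mathcal L$ in two ways.

**From a stress.** For smooth $F$, let $\mathcal HF$ be the solution $z$ of (3) with $z(0)=0$, given by Duhamel's formula. Then $\mathcal HF$ has mean zero, and

$$
(\mathcal HF,F)\in\mathcal L,\qquad \|\mathcal HF\|_{X_2}\lesssim\int_0^T\|\nabla F\|_2\,dt.\tag{4}
$$

**From a potential.** For a smooth divergence-free pair $U=(U^+,U^-)$, put

$$
V=(\partial_t-\nu_1\Delta)U_v,\qquad W=(\partial_t-\nu_2\Delta)U_b,
$$
$$
\mathcal GU=-(\nabla V+\nabla V^{\mathsf T})-(\nabla W-\nabla W^{\mathsf T}).
$$

A divergence-free field $V$ satisfies $\operatorname{div}(\nabla V\pm\nabla V^{\mathsf T})=\Delta V$. Hence

$$
(\Delta U,\mathcal GU)\in\mathcal L,\qquad |\mathcal GU|\lesssim|\partial_t\nabla U|+|\nabla^3U|.\tag{5}
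$$

**Lemma 2 (starting point).** *There is a subsolution with $z^\pm=\bar z^\pm:=\bar v\pm\bar b$ and $S=0$ on $[\tau,T]$.*

*Proof.* Smooth functions are dense in $L^1$, so we can write

$$
P:=(v_0+b_0)\otimes(v_0-b_0)-\bar z^+\otimes\bar z^-=\sum_{m\ge0}P_m
$$

with $P_m$ smooth and $\sum_m\|P_m\|_1<\infty$. Choose smooth cutoffs $\chi_m:[0,T]\to[0,1]$, supported in $[0,\tau/3]$, with $\chi_m(0)=1$ and $\sum_m\|\nabla P_m\|_2\int\chi_m\,dt<\infty$.

Let $z_{\rm heat}$ solve (3) with $F=0$ and initial value $v_0\pm b_0$. By (4), the series

$$
(\tilde z,\tilde F)=(z_{\rm heat},\ \bar z^+\otimes\bar z^-)+\sum_m\big(\mathcal H(\chi_mP_m),\ \chi_mP_m\big)\tag{6}
$$

converges in $X_2\times X_1$. Its sum is a subsolution, and $\tilde z$ has mean $\bar z$. For $t>\tau/3$ we have $\tilde F=\bar z^+\otimes\bar z^-$, so $\tilde z_v$ and $\tilde z_b$ solve homogeneous heat equations and are smooth there.

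Let $\theta(t)$ be smooth, equal to $0$ for $t\le\tau/2$ and to $1$ for $t\ge3\tau/4$. Put $U=\theta\,\Delta^{-1}(\bar z-\tilde z)$. Then $(\tilde z+\Delta U,\tilde F+\mathcal GU)$ is a subsolution. On $[\tau,T]$ we have $\tilde z+\Delta U=\bar z$ and $\mathcal GU=0$, so its defect vanishes there. ∎

## 3. The perturbation step

Fix $\Phi\in C_c^\infty((0,1)^3)$ with $\int(\partial_3^3\Phi)^2=1$. For an integer $n\ge2$, let $D=\operatorname{diag}(n^6,n^6,n^8)$ and define

$$
\Phi_n(t,x)=n^{\frac{17}2-24}\sum_{j\in\mathbb Z^3}\Phi\big(D(x-n^{10}t\,\mathbf e_1-j/n)\big),\qquad \phi_n=\partial_3^3\Phi_n .
$$

On $\mathbb T^3$, the function $\Phi_n(t)$ is supported in $n^3$ disjoint flat boxes of total volume $n^{-17}$. The boxes move in their own plane with speed $n^{10}$. By scaling, $\|\phi_n(t)\|_2=1$ and

$$
\|\partial_t^r\partial_x^\alpha\Phi_n\|_{X_p}\lesssim n^{\frac{17}2-\frac{17}p}\;n^{16r+6\alpha_1+6\alpha_2+8\alpha_3-24}\qquad(p=1,2).\tag{7}
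$$

Throughout this section, implied constants are independent of $n$.

Let $\mathcal A$ be the algebra of real trigonometric polynomials in $x$ whose coefficients are smooth in $t$ and vanish near $t=0$. It is dense in $\{a\in X_2:a(0)=0\}$.

The key estimate says that the linear system barely distinguishes $\phi_n^2$ from its mean, provided the stress is tangent to the flat boxes.

**Lemma 3.** *Let $f\in\mathcal A$, and let $M$ be a constant matrix whose third row and third column vanish. Then*

$$
\big\|\mathcal H\big(f(\phi_n^2-1)M\big)\big\|_{X_2}^2\lesssim\frac{\log n}{n}.
$$

*Proof.* The function $\phi_n^2$ is a $\frac1n$-periodic travelling wave with mean one, so

$$
\phi_n^2-1=\sum_{k\in n\mathbb Z^3\setminus\{0\}}c_k\,\mathrm e^{2\pi\mathrm i(k\cdot x-n^{10}k_1t)} .
$$

We have $|c_k|\le\|\phi_n^2\|_1=1$. For $j=1,2$, (7) gives $|k_jc_k|\le\|\partial_j(\phi_n^2)\|_1\le2\|\partial_j\phi_n\|_2\lesssim n^6$. Therefore

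$$
(1+|k_1|+|k_2|)\,|c_k|\lesssim\min(|k|,n^6).\tag{8}
$$

By linearity we may take $f=\psi(t)\,\mathrm e^{2\pi\mathrm i m\cdot x}$. We may also assume $n\ge2|m|$, so that $|k+m|\ge|k|/2$.

Consider the Fourier mode $k+m$ in (3). By the assumption on $M$, the divergences involve only $\partial_1$ and $\partial_2$, so they contribute a factor $O(1+|k_1|+|k_2|)$. The projection $\mathbb P$ acts on this mode as a constant matrix of norm one. For $\nu\in\{\nu_1,\nu_2\}$, one integration by parts bounds the Duhamel integral:

$$
\left|\int_0^t\mathrm e^{-4\pi^2\nu|k+m|^2(t-s)}\,\mathrm e^{-2\pi\mathrm i n^{10}k_1s}\,\psi(s)\,ds\right|
\le\frac{2\sup|\psi|+\int_0^T|\psi'|}{\big|4\pi^2\nu|k+m|^2-2\pi\mathrm i n^{10}k_1\big|}.
$$

By Parseval's identity and (8), the squared norm in the lemma is at most a constant times

$$
\sum_{k\in n\mathbb Z^3\setminus\{0\}}\frac{\min(|k|^2,n^{12})}{|k|^4+n^{20}k_1^2}
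=\frac1{n^2}\sum_{l\in\mathbb Z^3\setminus\{0\}}\frac{\min(|l|^2,n^{10})}{|l|^4+n^{18}l_1^2}.
$$

It remains to show that the sum over $l$ is $O(n\log n)$. Write $l=(l_1,l')$ with $l'\in\mathbb Z^2$. The terms with $l_1=0$ contribute

$$
\sum_{0<|l'|\le n^5}|l'|^{-2}+n^{10}\sum_{|l'|>n^5}|l'|^{-4}\lesssim\log n .
$$

For $l_1\ne0$, use the bound $\sum_{l'\in\mathbb Z^2}(|l'|^4+A^2)^{-1}\lesssim A^{-1}$, valid for $A\ge1$, with $A^2=l_1^4+n^{18}l_1^2$. These terms contribute at most a constant times

$$
n^{10}\sum_{l_1\ge1}\frac1{l_1(l_1+n^9)}=n\sum_{j=1}^{n^9}\frac1j\lesssim n\log n .\qquad∎
$$

**Proposition 4.** *Let $(z,F)$ be a subsolution with defect $S$. Let $\xi^+,\xi^-\in\{\mathbf e_1,\mathbf e_2,\mathbf e_3\}$, possibly equal. Let $a^\pm\in X_2$ be scalar functions with $a^\pm(0)=0$. Then there are subsolutions $(z_n,F_n)$, with defects $S_n$, such that, uniformly in $t\in[0,T]$,*

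- (a) $\ \|z_n^\pm-z^\pm\|_2\to\|a^\pm\|_2$,
- (b) $\ \|z_n^\pm\|_2^2\to\|z^\pm\|_2^2+\|a^\pm\|_2^2$,
- (c) $\ S_n\to S-a^+a^-\,\xi^+\otimes\xi^-$ *in* $L^1$.

*Proof.* The three limits depend continuously on $a^\pm\in X_2$. By a diagonal argument we may therefore assume $a^\pm\in\mathcal A$. After permuting the coordinates, we may also assume $\xi^\pm\in\{\mathbf e_1,\mathbf e_2\}$.

*The perturbation.* Define

$$
U_n^\pm=\partial_3(a^\pm\Phi_n)\,\xi^\pm-(\xi^\pm\cdot\nabla)(a^\pm\Phi_n)\,\mathbf e_3,\qquad
R_n=a^+a^-(\phi_n^2-1)\,\xi^+\otimes\xi^- .
$$

The fields $U_n^\pm$ are divergence-free. Set

$$
w_n=\Delta U_n+\mathcal HR_n,\qquad z_n=z+w_n,\qquad F_n=F+\mathcal GU_n+R_n .
$$

By (4) and (5), $(z_n,F_n)\in\mathcal L$. It is a subsolution because $U_n$ and $R_n$ vanish near $t=0$.

*Linear estimates.* Expand by the Leibniz rule. In each term of $\Delta U_n^\pm-a^\pm\phi_n\xi^\pm$, at most three derivatives fall on $\Phi_n$, and at most two of them are $\partial_3$. In each term of $\mathcal GU_n$, the function $\Phi_n$ carries either at most four space derivatives, or one time derivative and at most two space derivatives. Thus (7) gives

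$$
\|\Delta U_n^\pm-a^\pm\phi_n\xi^\pm\|_{X_2}\lesssim n^{22-24}=n^{-2},\qquad
\|\mathcal GU_n\|_{X_1}\lesssim n^{-\frac{17}2+32-24}=n^{-1/2}.\tag{9}
$$

Lemma 3 gives $\mathcal HR_n\to0$ in $X_2$. Hence

$$
w_n^\pm=a^\pm\phi_n\xi^\pm+o(1)\quad\text{in }X_2.\tag{10}
$$

*Proof of (a).* All frequencies of $\phi_n^2-1$ have length at least $n$, while $(a^\pm)^2$ is a fixed trigonometric polynomial. So $\|a^\pm\phi_n\|_2=\|a^\pm\|_2$ for all $t$ once $n$ is large. Now (a) follows from (10).

*Proof of (b).* The set $\{|z(t)|^2:0\le t\le T\}$ is compact in $L^1$, hence uniformly integrable. The support of $\phi_n(t)$ has measure at most $n^{-17}$, so

$$
\big\|\,|z(t)|\,\phi_n(t)\big\|_1\le\|z(t)\|_{L^2(\operatorname{supp}\phi_n(t))}\to0\quad\text{uniformly in }t.\tag{11}
$$

Since $a^\pm$ is bounded, (10) and (11) give $|z|\,|w_n|\to0$ in $X_1$. Together with (a), this proves (b).

*Proof of (c).* We have

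$$
S_n-S=\big(R_n-w_n^+\otimes w_n^-\big)+\mathcal GU_n-z^+\otimes w_n^--w_n^+\otimes z^- .
$$

We have just shown that the last three terms tend to zero in $X_1$. By (10),
$$w_n^+\otimes w_n^-=a^+a^-\phi_n^2\,\xi^+\otimes\xi^-+o(1)\quad\text{in }X_1.$$
So the bracket tends to $-a^+a^-\xi^+\otimes\xi^-$. ∎

## 4. Proof of Theorem 1

Put $E^\pm=e\pm2h$. We need a subsolution with $S\equiv0$ such that $\|z^\pm\|_2^2=E^\pm$ on $[\tau,T]$. Call a subsolution *$\delta$-good* if

$$
\|S\|_{X_1}\le\delta\qquad\text{and}\qquad 2\delta\le E^\pm-\|z^\pm\|_2^2\le4\delta\ \text{ on }[\tau,T].
$$

**Lemma 5.** *Let $\delta>0$, and let $(z,F)$ be a subsolution such that*

$$
g^\pm:=E^\pm-\|z^\pm\|_2^2-\|S\|_1\ge3\delta\quad\text{on }[\tau,T].
$$

*Then there is a $\delta$-good subsolution $(\hat z,\hat F)$ with*

$$
\|\hat z^\pm-z^\pm\|_{X_2}\le9\|S\|_{X_1}^{1/2}+\max_{[\tau,T]}(g^\pm)^{1/2}+\delta .
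$$

*Proof.* Apply Proposition 4 eleven times in succession, each time making the errors in (a)–(c) at most $\delta/11$. All the amplitudes are computed from the original $(z,F)$.

In the first nine steps, one for each pair $(i,j)$, take

$$
\xi^+=\mathbf e_i,\qquad \xi^-=\mathbf e_j,\qquad a^+=|S_{ij}|^{1/2},\qquad a^-=\operatorname{sgn}(S_{ij})\,|S_{ij}|^{1/2}.
$$

These amplitudes belong to $X_2$ because they are $\frac12$-Hölder functions of $S_{ij}\in X_1$. They vanish at $t=0$ because $S(0)=0$.

In the last two steps take $\xi^\pm=\mathbf e_1$, with $(a^+,a^-)=(d^+,0)$ and then $(0,d^-)$. Here $d^\pm$ depends only on time:

$$
d^\pm(t)=(g^\pm(t)-3\delta)^{1/2}\ \text{ on }[\tau,T],\qquad d^\pm(t)=\frac t\tau\,d^\pm(\tau)\ \text{ on }[0,\tau].
$$

The eleven matrices $a^+a^-\xi^+\otimes\xi^-$ add up to $S$. By (c), the new defect has $X_1$ norm at most $\delta$.

On $[\tau,T]$, the eleven quantities $\|a^\pm\|_2^2$ add up to

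$$
\|S\|_1+g^\pm-3\delta=E^\pm-\|z^\pm\|_2^2-3\delta .
$$

By (b), $E^\pm-\|\hat z^\pm\|_2^2$ lies within $\delta$ of $3\delta$ there. Finally, (a) gives the bound on $\hat z^\pm-z^\pm$. ∎

We now iterate. For the subsolution of Lemma 2, $g^\pm=E^\pm-|\bar z^\pm|^2$, which has a positive minimum by (2). So Lemma 5 gives a $\delta^{(1)}$-good subsolution for some $\delta^{(1)}\in(0,1]$.

A $\delta$-good subsolution satisfies $\delta\le g^\pm\le4\delta$. Hence, given a $\delta^{(q)}$-good subsolution $(z_q,F_q)$, we may apply Lemma 5 with any positive $\delta^{(q+1)}\le\delta^{(q)}/3$. This yields a $\delta^{(q+1)}$-good subsolution $(z_{q+1},F_{q+1})$ with

$$
\|z_{q+1}^\pm-z_q^\pm\|_{X_2}\le12\sqrt{\delta^{(q)}}.\tag{12}
$$

Thus $z_q$ converges in $X_2$ to some $z$ with $z^\pm(0)=v_0\pm b_0$. The defects tend to zero, so $F_q\to z^+\otimes z^-$ in $X_1$. Since $\mathcal L$ is closed, $(v,b)=(z_v,z_b)$ is a weak solution of (1).

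On $[\tau,T]$ we have $\|v\pm b\|_2^2=e\pm2h$. Adding and subtracting these two identities gives the energy $e$ and the cross helicity $h$. This proves Theorem 1. ∎

## 5. Complement: Sobolev regularity

**Proposition 6.** *In Theorem 1, suppose that $v_0,b_0\in H^\beta$ for some $\beta>0$ and that $e,h$ are Lipschitz. Then the solution can be taken in $C([0,T];H^s)$ for some $s>0$.*

*Proof.* We make the choices in the construction quantitative. Assume $\beta<1$. For $0<\gamma\le1$ put

$$
[f]_{p,\gamma}=\|f\|_{X_p}+\sup_{t,t',x}\frac{\|f(t',\cdot+x)-f(t,\cdot)\|_p}{(|t'-t|+|x|)^\gamma}.
$$

The norm $[f]_{2,\gamma}$ controls $f$ in $C([0,T];H^s)$ for $s<\gamma$, and hence in $X_{p_*}$ for some $p_*>2$. The definition and Duhamel's formula give

$$
[f]_{p,\vartheta\gamma}\le3\|f\|_{X_p}^{1-\vartheta}[f]_{p,\gamma}^{\vartheta}\quad(0<\vartheta<1),\qquad
[\mathcal HF]_{2,1}\lesssim\sup_t\|F(t)\|_{C^3}.\tag{13}
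$$

Call $[z]_{2,\gamma}+[F]_{1,\gamma}$ the *size* of $(z,F)$.

*The starting point.* In Lemma 2 we now have $\|P(\cdot+x)-P\|_1\lesssim|x|^\beta$. Choose the $P_m$ so that $P_0+\dots+P_m$ is the mollification of $P$ at scale $2^{-m}$. Then $\|P_m\|_1\lesssim2^{-\beta m}$ and $\|P_m\|_{C^r}\lesssim2^{(r+3)m}$. We can take $\chi_m(t)=\chi(2^{5m}t)$ for a fixed cutoff $\chi$.

The $m$-th term of (6) is then $O(2^{-\beta m})$ in $X_2\times X_1$, and its size with $\gamma=1$ is $O(2^{6m})$. Also $[z_{\rm heat}]_{2,\beta/2}<\infty$, and the potential $U$ in Lemma 2 is smooth. By (13), the starting subsolution has finite size for some small $\gamma>0$, which we now fix.

*One step.* In Proposition 4, suppose that the size of $(z,F)$ and the norms $[a^\pm]_{2,\gamma/2}$ are at most $K$, where $K\ge2$. Extend $a^\pm$ by zero to $t<0$. Convolve in $x$ with the Fejér kernel of degree $N$, and in $t$ with a standard mollifier supported in $[1/N,2/N]$. This gives elements of $\mathcal A$ within $O(KN^{-\gamma/2})$ of $a^\pm$ in $X_2$. They have degree $O(N)$, and their derivatives of order $r$ are $O(KN^{r+3})$.

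The constants in Lemma 3 and (9) depend on the amplitudes only polynomially, through their degree and finitely many derivatives. By Hölder's inequality, the quantity in (11) is $O(Kn^{-17(1/2-1/p_*)})$. So for $n\ge CN$, the errors in (a)–(c) are at most

$$
CK^2N^{-\gamma/2}+(KN)^Cn^{-c}.
$$

By (7) and (13), the new size is at most $(KNn)^C$. Here $c,C>0$ are independent of $K,N,n$. Take first $N$, and then $n$, to be large fixed powers of $\lceil K\rceil$. The errors are then at most $1/K$, and the new size is at most a fixed power of $K$.

*The iteration.* Suppose that the subsolution in Lemma 5 has size at most $K$, where $K\ge\max(2,1/\delta)$. Then $[S]_{1,\gamma}+\|g^\pm\|_{C^\gamma}\lesssim K^2$, so all the amplitudes satisfy $[a^\pm]_{2,\gamma/2}\lesssim K$. Apply the preceding estimate eleven times, starting with a large constant multiple of $K$. It shows that $(\hat z,\hat F)$ can be chosen of size at most $K^B$, for a fixed $B\ge2$.

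In particular, $(z_1,F_1)$ has finite size. Choose $K_1\ge3/\delta^{(1)}$ larger than this size, and set

$$
\delta^{(q+1)}=1/K_q,\qquad K_{q+1}=K_q^B .
$$

Then $\delta^{(q+1)}\le\delta^{(q)}/3$, and by induction $(z_q,F_q)$ has size at most $K_q$. For $q\ge2$, this and (12) give

$$
\|z_{q+1}-z_q\|_{X_2}\lesssim K_{q-1}^{-1/2},\qquad [z_{q+1}-z_q]_{2,\gamma}\le2K_{q-1}^{B^2}.
$$

By (13), the increments are summable in $[\,\cdot\,]_{2,\vartheta\gamma}$ for small $\vartheta>0$. Hence $z\in C([0,T];H^s)$ for $s<\vartheta\gamma$. ∎
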